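\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bdim}{\operatorname{bdim}}

\title{A short proof of the block theorem for Boolean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'esz\'aros, Micek and Trotter proved that if every block of a poset $P$ has
Boolean dimension at most $d$, then $\bdim(P)\le 18\cdot2^d+d+19$. We give a
short, self-contained proof of the stronger bound $2^d+d+3$, with an explicit
realizer. In a separate section we refine the construction and show that the
best possible bound has order $2^d/\log d$.
\end{abstract}

\maketitle

\section{Introduction}

All posets are finite, and $[n]=\{1,\dots,n\}$. We regard a linear order $L$ as
a list. For distinct $x,y$ we write $L(x,y)=1$ if $x$ precedes $y$ in $L$, and
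$L(x,y)=0$ otherwise. A \emph{Boolean realizer} of size $d\ge1$ of a poset $P$
consists of linear orders $L_1,\dots,L_d$ on its ground set and a function
$\tau\colon\{0,1\}^d\to\{0,1\}$ such that, for all distinct $x,y$,
\[
 x<y\text{ in }P\iff \tau\bigl(L_1(x,y),\dots,L_d(x,y)\bigr)=1 .
\]
The orders need not be linear extensions of $P$. The \emph{Boolean dimension}
$\bdim(P)$ is the least size of a Boolean realizer~\cite{NP}. Repeating an order
gives realizers of all larger sizes.

A \emph{block} of a graph is a maximal connected subgraph without a cut vertex
of its own, so bridges and isolated vertices are blocks. The \emph{blocks} and
\emph{components} of $P$ are the subposets induced by the blocks and components
of its cover graph.

\subsection*{Previous results}
Trotter, Walczak and Wang~\cite{TWW} proved that if all blocks of $P$ have
Dushnik--Miller dimension at most $d$, then $\dim(P)\le d+2$. For Boolean
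dimension, M\'esz\'aros, Micek and Trotter~\cite{MMT} proved
\begin{align*}
 \bdim(P)&\le 18\cdot2^d+d+19 &&\text{if all blocks have Boolean dimension at most }d,\\
 \bdim(P)&\le 4\cdot2^d+d+2 &&\text{if all components have Boolean dimension at most }d.
\end{align*}
They also gave a lower bound of $2^{\Omega(d)}$ for both problems. I know of no
later improvement of these bounds and of no other published proof of their
block theorem.

\subsection*{What is new}
Our main contribution is a simpler proof of the block theorem, which also gives
a better bound.

\begin{theorem}\label{thm:main}
If every block of a poset $P$ has Boolean dimension at most $d$, then
\[
 \bdim(P)\le 2^d+d+3 .
\]
\end{theorem}

Every block is a subposet of a component, and Boolean realizers restrict to
subposets. So Theorem~\ref{thm:main} implies both upper bounds of~\cite{MMT}.

The proof in~\cite{MMT} builds eleven families of linear orders and
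distinguishes four relative positions of two points in the tree of blocks. It
uses two colouring lemmas, the alternating cycle criterion, R\'enyi's separating
systems, and the Trotter--Moore theorem~\cite{TM} that posets whose cover graphs
are forests have dimension at most $3$. Our proof uses none of these. Nor does
it use the general tools for reading labels along tree paths developed
in~\cite{FMM,JMPW}. All but two of our orders come from a single substitution
procedure, and the other two are obtained by sorting. All pairs of points are
treated alike. The only fact we assume is that the blocks of a graph are
arranged in a forest.

The main saving is the following. Whether $x<y$ depends on a comparison inside
one block, which may contain neither $x$ nor $y$. The hard part of~\cite{MMT} is
to recover the function $\tau$ of that block from colours stored at $x$ and $y$.
We store $\tau$ in the block itself. Each of its $2^d$ values is recorded by
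listing the block either forwards or backwards, and substitution carries that
bit to the pair $(x,y)$.

The substitution procedure is the \emph{merge rule} of~\cite{TWW}, also used
in~\cite{MMT}. Lemma~\ref{lem:merge} and the idea of adding two further linear
extensions also come from~\cite{TWW}. We prove what we need, and we write down
the two extensions explicitly instead of using alternating cycles. Reversing
part of a list to encode a colour of a point is a standard device~\cite{FMM,MMT}.
The new step is to reverse blocks before merging them.

Section~\ref{sec:proof} is the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:growth}, which is not needed for it, determines the order of
growth of the best possible bound.

\begin{theorem}\label{thm:growth}
Let $b(d)$, respectively $c(d)$, be the largest Boolean dimension of a poset all
of whose blocks, respectively components, have Boolean dimension at most $d$.
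Then both $b(d)$ and $c(d)$ are $\Theta(2^d/\log d)$ as $d\to\infty$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $X$ be the ground set of $P$, and let $B_0$ be an antichain consisting of
one point from each component. Number the blocks $B_1,\dots,B_t$ so that, with
$Y_i=B_0\cup\dots\cup B_i$, each $B_i$ with $i\ge1$ meets $Y_{i-1}$ in exactly
one point $r_i$. (The incidence graph of points and blocks is a forest. Root its
trees at the points of $B_0$ and list the blocks by nondecreasing depth. Then
$r_i$ is the parent of $B_i$.)

Given a linear order $K_i$ on $B_i$ for each $i=0,\dots,t$, their \emph{merge}
is the following linear order on $X$:
\begin{quote}
Start with the list $K_0$. For $i=1,\dots,t$ in turn, replace the entry $r_i$ by
the list $K_i$.
\end{quote}
An \emph{interval} of a list is a set of consecutive entries.

\begin{lemma}\label{lem:merge}
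For all distinct $x,y\in X$ there are an index $i$, points $u,v\in B_i$, and
disjoint sets $U\supseteq\{x,u\}$ and $V\supseteq\{y,v\}$ with the following
properties.
\begin{enumerate}
\item[(a)] For every choice of $K_0,\dots,K_t$, the sets $U$ and $V$ are
intervals of the merge $K$, and $K(x,y)=K_i(u,v)$.
\item[(b)] If an edge of the cover graph has exactly one end in $U$, then that
end is $u$. The same holds for $V$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_j\colon X\to Y_j$ be the map obtained by contracting $B_t$ to $r_t$,
then $B_{t-1}$ to $r_{t-1}$, and so on down to $B_{j+1}$. It fixes every point
of $Y_j$. In particular, $\pi_t$ is the identity. Take the least $i$ with
$\pi_i(x)\ne\pi_i(y)$, and put
\[
 u=\pi_i(x),\qquad v=\pi_i(y),\qquad U=\pi_i^{-1}(u),\qquad V=\pi_i^{-1}(v).
\]
Then $u,v\in B_i$, because either $i=0$ or contracting $B_i$ identifies $u$
with~$v$.

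After step $i$ of the merge, the points of $B_i$ appear in the order $K_i$. The
remaining steps expand each entry $z$ into the interval $\pi_i^{-1}(z)$. This
proves~(a).

Every edge lies in some block $B_j$, and $\pi_i$ is constant on $B_j$ when
$j>i$. So an edge with exactly one end in $U$ lies within $Y_i$. As
$U\cap Y_i=\{u\}$, that end is $u$. The same applies to $V$, proving~(b).
\end{proof}

From now on, $i,u,v,U,V$ are the objects given by the lemma for the pair $(x,y)$
of distinct points under discussion.

\subsection*{Step 1: three orders reduce the question to $B_i$}
Choose a linear extension $E_j$ of each $B_j$, and let $E$ be their merge. If
$x<y$, then by~(b) an upward path from $x$ to $y$ in the cover graph leaves $U$
at $u$ and then enters $V$ at $v$. Hence
\begin{equation}\label{eq:forward}
 x<y\ \Longrightarrow\ u<v .
\end{equation}
By~(a), it follows that $E$ is a linear extension of $P$.

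Let $e(z)$ be the position of $z$ in $E$, and put
\[
 f(z)=\max\{e(w): w\ge z\text{ in }P\},\qquad
 g(z)=\min\{e(w): w\le z\text{ in }P\}.
\]
Let $F$ list $X$ by decreasing $f$, and let $G$ list $X$ by decreasing $g$, with
ties ordered as in $E$. If $x<y$, then $f(x)\ge f(y)$ and $g(x)\ge g(y)$. So $F$
and $G$ are linear extensions of $P$ as well.

Call $(x,y)$ \emph{good} if $x$ precedes $y$ in each of $E$, $F$ and $G$. For a
good pair,
\[
 e(x)<e(y)\le f(y)\le f(x)
 \qquad\text{and}\qquad
 g(y)\le g(x)\le e(x)<e(y).
\]
Since $U$ is an interval of $E$ containing $x$ but not $y$, the first chain of
inequalities shows that the point at position $f(x)$ is outside $U$. That point
is above $x$ in $P$. So some upward path from $x$ leaves $U$, and (b) gives
$x\le u$. In the same way, the point at position $g(y)$ is below $y$ and outside
$V$, so $v\le y$. Together with~\eqref{eq:forward}, this proves:
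\begin{equation}\label{eq:reduce}
 x<y\iff (x,y)\text{ is good and }u<v .
\end{equation}

\subsection*{Step 2: $d+2^d$ merges decide whether $u<v$}
For each $j=0,\dots,t$, take a Boolean realizer
$(L_{j,1},\dots,L_{j,d};\tau_j)$ of $B_j$. For the antichain $B_0$, use any
orders and $\tau_0\equiv0$. Define the following orders on $X$.
\begin{itemize}
\item For $\ell\in[d]$, let $L_\ell$ be the merge of
$L_{0,\ell},\dots,L_{t,\ell}$.
\item For $s\in\{0,1\}^d$, let $N_s$ be the merge in which each $B_j$ is listed
by $E_j$ if $\tau_j(s)=1$, and by the reverse of $E_j$ if $\tau_j(s)=0$.
\end{itemize}
Given distinct $x,y$, let $s=\bigl(L_1(x,y),\dots,L_d(x,y)\bigr)$. By~(a), we
have $s=\bigl(L_{i,1}(u,v),\dots,L_{i,d}(u,v)\bigr)$, so $u<v$ if and only if
$\tau_i(s)=1$. If $(x,y)$ is good, then $E_i(u,v)=E(x,y)=1$, so (a) and the
definition of $N_s$ give $N_s(x,y)=\tau_i(s)$. Thus~\eqref{eq:reduce} becomes
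\begin{equation}\label{eq:formula}
 x<y\iff E(x,y)=F(x,y)=G(x,y)=N_{(L_1(x,y),\dots,L_d(x,y))}(x,y)=1 .
\end{equation}
The right-hand side is a fixed Boolean function of the comparisons of $x$ and
$y$ in the $3+d+2^d$ orders $E,F,G,(L_\ell),(N_s)$. This proves
Theorem~\ref{thm:main}.\qed

\section{The order of growth: proof of Theorem~\ref{thm:growth}}
\label{sec:growth}

We have $c(d)\le b(d)\le 2^d+d+3$. It suffices to bound $b(d)$ from above and
$c(d)$ from below.

\subsection*{Upper bound}
We keep the notation of Section~\ref{sec:proof} and let one order do the work of
several orders $N_s$. Call $S\subseteq\{0,1\}^d$ \emph{free} if every function
$S\to\{0,1\}$ has the form $s\mapsto s_\ell$ for some $\ell\in[d]$. This is the
classical notion of an independent family of sets; see~\cite{KS}.

If $S$ is free, choose for each $j$ a coordinate $\ell(j)$ with
$\tau_j(s)=s_{\ell(j)}$ for all $s\in S$. Let $N_S$ be the merge of the orders
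$L_{j,\ell(j)}$. Whenever $s=\bigl(L_1(x,y),\dots,L_d(x,y)\bigr)$ belongs to
$S$, Lemma~\ref{lem:merge}(a) gives
\[
 N_S(x,y)=L_{i,\ell(i)}(u,v)=s_{\ell(i)}=\tau_i(s).
\]
So $N_S$ can replace all the orders $N_s$ with $s\in S$ in~\eqref{eq:formula}.

Let $d\ge4$ and $k=\lfloor\frac12\log_2d\rfloor$. The probability that some
vector of $\{0,1\}^k$ is not a column of a uniformly random binary $k\times d$
matrix is at most
\[
 2^k(1-2^{-k})^d\le\sqrt d\,\exp(-\sqrt d)=:\varepsilon .
\]
If all vectors occur as columns, then the rows are distinct and form a free set.
Conditioning on distinct rows can only increase the probability of this event.
So a uniformly random $k$-subset of $\{0,1\}^d$ is free with probability at
least $1-\varepsilon$.

Partition $\{0,1\}^d$ uniformly at random into $k$-sets and fewer than $k$
leftover strings. By averaging, some such partition has at most $\varepsilon2^d$
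strings in $k$-sets that are not free. Use one order for each free $k$-set of
this partition and one for each remaining string. This gives
\[
 b(d)\le 3+d+\frac{2^d}{k}+\varepsilon2^d+k=O\!\left(\frac{2^d}{\log d}\right).
\]

\subsection*{Lower bound}
As in~\cite{MMT}, we take a disjoint union of many posets of height at most two
and count. We sharpen the count with the following case of the Product Ramsey
Theorem~\cite[p.~113, Theorem~5]{GRS}, a tool also used for lower bounds
in~\cite{BPSTT,TWW}. A \emph{box} in $[n]^k$ is a product of $k$ two-element
subsets of $[n]$.
\begin{quote}
\emph{For all $k,r\ge1$ there is $n$ such that, for every $r$-colouring of the
boxes in $[n]^k$, there are four-element sets $H_1,\dots,H_k\subseteq[n]$ for
which all boxes contained in $H_1\times\dots\times H_k$ have the same colour.}
\end{quote}

Let $d\ge3$, $k=d-2$ and $m=c(d)$, and take $n$ as above for $r=2^{m2^k}$. For
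$a,b\in[n]^k$, let $q(a,b)\in\{0,1\}^k$ have a $1$ in coordinate $j$ exactly
when $a_j\le b_j$. For each $\tau\colon\{0,1\}^k\to\{0,1\}$, let $P_\tau$ be the
poset with two points $a^-,a^+$ for each $a\in[n]^k$, whose only strict
relations are
\[
 a^-<b^+\quad\text{when}\quad\tau(q(a,b))=1 .
\]

We first check that $\bdim(P_\tau)\le k+2=d$. For each $j\in[k]$, sort the
points by coordinate $j$, putting minus points first among ties. These $k$
orders give the string $q(a,b)$ on the pair $(a^-,b^+)$. Add an order listing
all minus points before all plus points, and the order obtained from it by
reversing each of these two parts. A point $x$ precedes $y$ in both added orders
exactly when $x$ is a minus point and $y$ is a plus point. So these $k+2$ orders
determine whether $x<y$.

Consequently, the disjoint union of all the $P_\tau$ has a Boolean realizer
$(M_1,\dots,M_m;\sigma)$. Fix $\tau$ and work in $P_\tau$. For each
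$s\in\{0,1\}^k$, a box has exactly one ordered pair $(a,b)$ of opposite corners
with $q(a,b)=s$. Colour the box by the table of the bits $M_\ell(a^-,b^+)$,
indexed by $\ell\in[m]$ and $s\in\{0,1\}^k$. The Ramsey theorem gives
$H=H_1\times\dots\times H_k$ and functions
$h_1,\dots,h_m\colon\{0,1\}^k\to\{0,1\}$ such that
\[
 M_\ell(a^-,b^+)=h_\ell(q(a,b))
 \quad\text{whenever $a,b\in H$ differ in every coordinate.}
\]
In particular, $\tau(s)=\sigma(h_1(s),\dots,h_m(s))$ for all $s$.

We claim that each $h=h_\ell$ depends on at most one coordinate. (This is in the
spirit of the lexicographic Ramsey theorem of Fishburn and Graham~\cite{FG}.)
Suppose that $h(s)=h(s')=1$ and $h(w)=h(w')=0$. We show that
\begin{equation}\label{eq:cycle}
 s_j=s'_j\ne w_j=w'_j\quad\text{for some }j\in[k].
\end{equation}
Consider the requirements
\[
 q(a,b)=s,\qquad q(a',b)=w,\qquad q(a',b')=s',\qquad q(a,b')=w'.
\]
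In coordinate $j$ they orient the four-cycle $a_j,b_j,a'_j,b'_j$, and the result
is a directed cycle exactly when $s_j=s'_j\ne w_j=w'_j$. If~\eqref{eq:cycle}
fails, then all these orientations are acyclic, and we can meet the requirements
using the four distinct values of $H_j$ in each coordinate $j$. But then each
term of $a^-,\,b^+,\,(a')^-,\,(b')^+,\,a^-$ precedes the next in $M_\ell$, which
is impossible. This proves~\eqref{eq:cycle}.

If $h$ is not constant, choose $s,w$ with $h(s)=1$ and $h(w)=0$ that differ in a
single coordinate $j$. Only this $j$ can satisfy~\eqref{eq:cycle}. Hence
$s'_j=s_j$ whenever $h(s')=1$, and $w'_j=w_j$ whenever $h(w')=0$. So $h$ depends
only on coordinate $j$, as claimed.

There are $2k+2$ Boolean functions on $\{0,1\}^k$ that depend on at most one
coordinate. Since $\sigma$ does not depend on $\tau$, the tuple
$(h_1,\dots,h_m)$ determines $\tau$. Therefore $(2k+2)^m\ge2^{2^k}$, that is,
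\[
 c(d)\ge\frac{2^{d-2}}{\log_2(2d-2)} .
\]
This completes the proof of Theorem~\ref{thm:growth}.\qed

\begin{thebibliography}{10}

\bibitem{BPSTT}
F.~Barrera-Cruz, T.~Prag, H.~C. Smith, L.~Taylor and W.~T. Trotter,
\emph{Comparing Dushnik--Miller dimension, Boolean dimension and local
dimension}, Order \textbf{37} (2020); arXiv:1710.09467.

\bibitem{FMM}
S.~Felsner, T.~M\'esz\'aros and P.~Micek,
\emph{Boolean dimension and tree-width},
Combinatorica \textbf{40} (2020); arXiv:1707.06114.

\bibitem{FG}
P.~C. Fishburn and R.~L. Graham,
\emph{Lexicographic Ramsey numbers},
J. Combin. Theory Ser. A \textbf{62} (1993), 280--298.

\bibitem{GRS}
R.~L. Graham, B.~L. Rothschild and J.~H. Spencer,
\emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{JMPW}
G.~Joret, P.~Micek, M.~Pilipczuk and B.~Walczak,
\emph{Cliquewidth and dimension}, arXiv:2308.11950.

\bibitem{KS}
D.~J. Kleitman and J.~Spencer,
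\emph{Families of $k$-independent sets},
Discrete Math. \textbf{6} (1973), 255--262.

\bibitem{MMT}
T.~M\'esz\'aros, P.~Micek and W.~T. Trotter,
\emph{Boolean dimension, components and blocks},
Order \textbf{37} (2020); arXiv:1801.00288.

\bibitem{NP}
J.~Ne\v{s}et\v{r}il and P.~Pudl\'ak,
\emph{A note on Boolean dimension of posets},
in: Irregularities of Partitions, Springer, 1989, 137--140.

\bibitem{TM}
W.~T. Trotter and J.~I. Moore,
\emph{The dimension of planar posets},
J. Combin. Theory Ser. B \textbf{22} (1977), 54--67.

\bibitem{TWW}
W.~T. Trotter, B.~Walczak and R.~Wang,
\emph{Dimension and cut vertices: an application of Ramsey theory},
in: Connections in Discrete Mathematics, Cambridge University Press, 2018,
187--199; arXiv:1505.08162.

\end{thebibliography}

\end{document}
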